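# Aging trap models as heat baths for slow observables

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Barrat–Mézard trap model, observables that lose only a small fraction $1-\kappa$ of their memory per jump are known to obey a linear fluctuation-dissipation (FD) relation with effective temperature $T_{\rm eff}=\max(T,T_{\rm g}/2)$. This was derived in linear response, from a scaling ansatz, and with the long-time limit taken before $\kappa\to1$. We prove that the aging system is in fact a heat bath at $T_{\rm eff}$. Any subsystem whose energy changes by at most $\delta$ per jump evolves like an equilibrium Markov chain at $T_{\rm eff}$, with an error of order $\delta$ that is uniform in both times. This covers nonlinear response, and gives the FD relation to within $O(\sqrt{1-\kappa})$ for every order of limits. When $\delta$ is not small, the long-time thermodynamics is still that of the Gibbs measure at $T_{\rm eff}$, for any local Hamiltonian. The kinetics can then change qualitatively. For spins in a finite field below $T_{\rm g}/2$ we find the nonlinear FD relation in closed form, with a threshold field above which the magnetization jumps and the glass is rejuvenated.

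## 1. Introduction

Trap models [1, 2] reduce a glass to a point that hops between metastable states. In the version of Barrat and Mézard [2] the hops follow Glauber or Metropolis rules, and the dynamics slows down because lower states become scarce. Such models are natural tests of the proposal [3] that the slope of a fluctuation-dissipation (FD) plot, of susceptibility $\chi$ against correlation $C$, defines an effective temperature. For observables that are redrawn at every jump the test fails, since the plot is curved [4].

Junier and Bertin [5] found different behaviour for the magnetization in the number partitioning problem, which decorrelates only by a factor $\kappa\approx1$ per jump. Their simulations, and an argument based on the magnetization after a given number of jumps, gave a straight FD plot with

$$T_{\rm eff}=\max(T,1/2) \tag{1}$$

in units where the glass temperature is $T_{\rm g}=1$. Sollich [6] derived (1) within the Barrat–Mézard model, from scaling equations for $C$ and $\chi$. To our knowledge this remains the strongest result on the question. It is restricted to first order in the field and assumes an aging scaling form. It also takes the long-time limit before $\kappa\to1$, although for $T>1/2$ these limits do not commute. Two further points were left open in [6]: why the temperature $T_{\rm g}/2$ should appear, and whether the jump-counting argument of [5] can be justified, given that the field changes the number of jumps.

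Here we remove these restrictions and settle both points. We attach an arbitrary subsystem to the trap model and show that it behaves as if coupled to a heat bath at $T_{\rm eff}$. The straight FD plot is the first-order term of this statement. We also show what survives, and what fails, when the coupling is strong.

The physical ideas build on earlier work. Bertin [7] observed that the mean energy change per jump changes sign at $T=1/2$. Junier and Kurchan [8] explained equilibrium FD behaviour of smooth observables by visits to shallow states. The bias of the magnetization in a single jump from a deep trap was computed in [5]. Our contribution is to control the resulting dynamics at all times and to all orders in the perturbation.

Sec. 2 defines the model and Sec. 3 states the results. After a preliminary estimate in Sec. 4, we treat weak coupling for $T>1/2$ in Sec. 5 and for $T<1/2$ in Sec. 6. FD relations are deduced in Sec. 7. Sec. 8 deals with strong coupling, and Sec. 9 concludes.

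## 2. Model definition

Trap energies $E<0$ have density $\rho(E)=e^E$. We write $\beta=1/T$ and assume $0<T<1$ and $T\ne1/2$. The acceptance probability $w$ is any nonincreasing function with $0<w\le1$ and $w(\Delta)=e^{-\beta\Delta}w(-\Delta)$; this includes the Glauber and Metropolis choices. Since $e^{\beta\Delta}w(\Delta)$ is then nondecreasing,

$$-\beta\le(\ln w)'\le0,\qquad w(0)\min(1,e^{-\beta\Delta})\le w(\Delta)\le\min(1,e^{-\beta\Delta}). \tag{2}$$

In particular $c=\int dy\,e^yw(y)$ is finite.

The subsystem has configurations $\sigma$ in a finite set, a symmetric stochastic matrix $Q$ of proposed moves, and a Hamiltonian $H$. The transition rate density from $(E,\sigma)$ to $(E',\sigma')$ is

$$\rho(E')\,Q(\sigma,\sigma')\,w(E'-E+\Delta H),\qquad \Delta H=H(\sigma')-H(\sigma). \tag{3}$$

The coupling strength $\delta$ is the largest $|\Delta H|$ among moves with $Q(\sigma,\sigma')>0$. The spin dynamics of [5] corresponds to $N$ spins of which $K$ are redrawn in each move, so that $\kappa=1-K/N$.

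At time $0$ the energy has density $\rho$. The Hamiltonian is off until time $t_{\rm w}$ and on afterwards. At $t_{\rm w}$ the subsystem has some distribution $p_0$, independent of $E$. Its distribution at time $t\ge t_{\rm w}$ is denoted $P_t$.

We compare this with a *reference process* in which the subsystem is coupled to a true heat bath. Let $b=1/T_{\rm eff}=\min(\beta,2)$, let $G\propto e^{-bH}$ be the Gibbs distribution, and define

$$\Pi(\sigma,\sigma')=\frac{Q(\sigma,\sigma')e^{-b\Delta H/2}}{z(\sigma)},\qquad z(\sigma)=\sum_{\sigma'}Q(\sigma,\sigma')e^{-b\Delta H/2}. \tag{4}$$

Then $e^{-\delta}\le z\le e^{\delta}$, and $\Pi$ obeys detailed balance with respect to the distribution $\nu\propto zG$. In the reference process $E$ evolves as for $H=0$, and at each of its jumps $\sigma$ makes an independent step with $\Pi$. If $j_0$ is the number of unperturbed jumps between $t_{\rm w}$ and $t$, the subsystem therefore has distribution

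$$\tilde P_t=\langle p_0\Pi^{j_0}\rangle .$$

We write $X\lesssim Y$ if $X\le AY$ with a constant $A$ that depends only on $w$, and hence on $T$. Probabilities and averages are denoted $\mathbb P$ and $\langle\cdot\rangle$.

## 3. Main results

**Theorem 1 (weak coupling).** *Let $R^2=\sum_\sigma p_0(\sigma)^2/G(\sigma)$. For every subsystem and all $t\ge t_{\rm w}\ge0$,*

$$\sum_\sigma|P_t(\sigma)-\tilde P_t(\sigma)|\lesssim R\,\delta . \tag{5}$$

The constant does not depend on the size or the relaxation time of the subsystem. Since $R\ge1$, it is enough to prove (5) for $\delta$ below a small constant.

**Corollary.** *The correlation and susceptibility of [6], for any $0\le\kappa<1$, obey*

$$\sup_{t\ge t_{\rm w}\ge0}\left|\chi(t,t_{\rm w})-\frac{1-C(t,t_{\rm w})}{T_{\rm eff}}\right|\lesssim\sqrt{1-\kappa}. \tag{6}$$

**Theorem 2 (strong coupling).** *Let $Q$ be irreducible and aperiodic, and let $\delta$ be arbitrary. There is a constant $A$, depending only on $w$ and $\delta$, such that for every set $B$ of configurations*

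$$\limsup_{t\to\infty}P_t(B)\le A\,G(B)^{1/3}. \tag{7}$$

For spins with bounded local interactions and local moves, $\delta$ is independent of $N$. Any property that has Gibbs probability tending to one as $N\to\infty$ then also holds in the aging system at long times.

The third result concerns $T<1/2$, where the mean energy lost per unperturbed jump from a deep trap is

$$v=-c^{-1}\int dy\,y\,e^yw(y)>0 .$$

This equals $\pi T\cot\pi T$ for Glauber rates and $(1-2T)/(1-T)$ for Metropolis rates.

**Theorem 3 (strong fields).** *Let $T<1/2$. Take $N$ spins $s_i=\pm1$ with $K=1$, uniform $p_0$, and $H=-h\sum_is_i$ with fixed $h>0$. Let $N\to\infty$ with $\ln t_{\rm w}\ge3hN$ and $t=t_{\rm w}e^{N\Lambda}$, where $\Lambda>0$ is fixed. Then the zero-field correlation tends to $C=e^{-\Lambda/v}$. The magnetization per spin converges in probability to the unique solution $y\in(0,\tanh2h)$ of*

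$$-\ln C=\left(\frac{\tanh2h}{2}-\frac hv\right)y-\frac{\cosh^2h}{\cosh^22h}\,\ln\left(1-\frac{y}{\tanh2h}\right). \tag{8}$$

*As $C\to1$, this solution tends to zero if $2h\tanh h\le v$, and to a positive value otherwise.*

## 4. Distribution of trap energies

We need two bounds on the energy density $P(E,t)$, valid for all $\beta>1$. The gain term in its master equation is at most $\rho(E)$, whatever $H$ is. Hence

$$P(E,t)\le(1+t)e^E. \tag{9}$$

For $H=0$ the dynamics is reversible with respect to the infinite measure $\mu_0(dE)=e^{(1-\beta)E}dE$. Let $F_t$ be the density of the energy distribution relative to $\mu_0$. We claim that

$$\mathcal N(t)\equiv\int F_t^2\,d\mu_0\lesssim(1+t)^{1-\beta}. \tag{10}$$

The proof adapts Nash's method [9]. We have $\mathcal N'=-2\mathcal E_0$, where

$$\mathcal E_0=\frac12\iint d\mu_0(E)\,d\mu_0(E')\,e^{\beta E'}w(E'-E)\,[F_t(E)-F_t(E')]^2 .$$

Fix $r\ge2$ and let $I=(-\ln r,0)$, so that $\mu_0(I)\gtrsim r^{\beta-1}$. By (2), $e^{\beta E'}w(E'-E)\ge w(0)r^{-\beta}$ on $I\times I$. Since $\int F_t\,d\mu_0=1$, it follows that

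$$\mathcal E_0\ge w(0)r^{-\beta}\Big[\mu_0(I)\int_IF_t^2\,d\mu_0-1\Big].$$

Outside $I$ we use (9), which says $F_t\le(1+t)e^{\beta E}$. Together these give, for some constant $A$,

$$\mathcal N\le A\left[r\mathcal E_0+r^{1-\beta}+(1+t)^2r^{-1-\beta}\right].$$

Choose $r=2(1+t)/(\beta A)$. Then $\mathcal N+(1+t)\mathcal N'/\beta\lesssim(1+t)^{1-\beta}$, so $(1+t)^\beta\mathcal N$ has derivative bounded above by a constant. This holds once $r\ge2$. Before then $\mathcal N(t)\le\mathcal N(0)=1/(1+\beta)$, and (10) follows.

## 5. Weak coupling, $T>1/2$

Here $b=\beta<2$. The generator $L$ of the dynamics (3) is bounded and self-adjoint in $L^2(\mu)$, where $\mu=\mu_0\otimes G$. The reference generator $\tilde L$ is bounded and self-adjoint in $L^2(z\mu)$. Their Dirichlet forms are

$$\mathcal E(f,g)=-(f,Lg)_\mu,\qquad \tilde{\mathcal E}(f,g)=-(f,\tilde Lg)_{z\mu},$$

and we abbreviate $\mathcal E(f)=\mathcal E(f,f)$. The weights of a given transition in the two forms have ratio

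$$\frac{w(E'-E+\Delta H)\,e^{\beta\Delta H/2}}{w(E'-E)}\in[e^{-\delta},e^{\delta}], \tag{11}$$

by (2). For small $\delta$ this implies $|\mathcal E(f,g)-\tilde{\mathcal E}(f,g)|\lesssim\delta\,\tilde{\mathcal E}(f)^{1/2}\mathcal E(g)^{1/2}$.

Take a function $f(E,\sigma)$ with $|f|\le1$. We first assume that it vanishes below some energy, so that $f\in L^2(\mu)$. No estimate will depend on that energy, and the assumption can be removed at the end by dominated convergence. Put $u_r=e^{rL}f$ and $\Delta t=t-t_{\rm w}$. Let $\tilde g_r$ be the density of the reference process at time $t_{\rm w}+r$ relative to $z\mu$.

Differentiating $(\tilde g_r,u_{\Delta t-r})_{z\mu}$ with respect to $r$ shows that the true and reference averages of $f$ at time $t$ differ by

$$\int_0^{\Delta t}dr\,\Big[\big((z-1)\tilde g_r,Lu_{\Delta t-r}\big)_\mu-(\mathcal E-\tilde{\mathcal E})(\tilde g_r,u_{\Delta t-r})\Big]. \tag{12}$$

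We bound the factors using the following consequences of the spectral theorem, which hold for $\tilde L$ as well:

$$\mathcal E(e^{rL}g)\le\min\Big\{\mathcal E(g),\frac{\|g\|^2}{r}\Big\},\qquad \|Le^{rL}g\|^2\le\min\Big\{\frac{\mathcal E(g)}{r},\frac{\|g\|^2}{r^2}\Big\}. \tag{13}$$

Consider $\tilde g_r$ first. Conditional on the energy history, $\sigma$ has distribution $p_0\Pi^{j_0}$, and $\Pi$ is a contraction in $L^2(\nu)$. Hence $\|\tilde g_r\|^2\lesssim R^2\mathcal N(t_{\rm w}+r)$. Using (10), and (13) from time $r/2$ onwards,

$$\|\tilde g_r\|^2\lesssim R^2r^{1-\beta},\qquad \tilde{\mathcal E}(\tilde g_r)\lesssim R^2r^{-\beta}. \tag{14}$$

For $u_r$, split $f=f_1+f_2$ into its parts on $E>-\ln r$ and $E\le-\ln r$. Then $\|f_1\|^2\lesssim r^{\beta-1}$. The exit rate from $(E,\sigma)$ is at most $ce^{E+\delta}$, so

$$\mathcal E(f_2)\lesssim\int_{-\infty}^{-\ln r}dE\,e^{(2-\beta)E}\lesssim r^{\beta-2}.$$

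Applying (13) to each part gives

$$\mathcal E(u_r)\lesssim r^{\beta-2},\qquad \|Lu_r\|^2\lesssim r^{\beta-3}. \tag{15}$$

Since $|z-1|\lesssim\delta$, the modulus of (12) is at most a constant times

$$R\delta\int_0^{\Delta t}dr\,\Big[r^{(1-\beta)/2}(\Delta t-r)^{(\beta-3)/2}+r^{-\beta/2}(\Delta t-r)^{\beta/2-1}\Big].$$

Both terms are Beta integrals that do not depend on $\Delta t$. Their sum is

$$\frac{\pi}{\sin[\pi(\beta-1)/2]}+\frac{\pi}{\sin(\pi\beta/2)},$$

which is finite for $1<\beta<2$. This proves Theorem 1 for $T>1/2$.

The argument needs $e^{(2-\beta)E}$ to be integrable. Up to a bounded factor this is the invariant density of the sequence of visited traps. The subsystem thus feels the bath temperature when that sequence is positive recurrent.

## 6. Weak coupling, $T<1/2$

Now $b=2<\beta$. Throughout this section we measure time from $t_{\rm w}$.

### 6.1. Random walk representation

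We first allow jumps to all real energies, keeping the weight $e^{E'}$, and call this the *free* process. The restriction $E'<0$ is restored in Sec. 6.3. In terms of the change $Y=E'-E+\Delta H$ of the total energy, the rate (3) factorizes exactly:

$$e^{E'}Q(\sigma,\sigma')w(Y)=c\,z(\sigma)e^E\cdot p(Y)\cdot\Pi(\sigma,\sigma'),\qquad p(y)=\frac{e^yw(y)}{c}. \tag{16}$$

The successive configurations $\sigma_n$ therefore form a Markov chain with matrix $\Pi$. The increments $Y_n$ are independent with density $p$, and independent of this chain. Define $S_n=Y_1+\dots+Y_n$ and $D_n=H(\sigma_n)-H(\sigma_0)$. The energies and residence times are

$$E_n=E_0+S_n-D_n,\qquad \tau_n=\frac{\xi_n}{c\,z(\sigma_n)e^{E_n}}, \tag{17}$$

where the $\xi_n$ are independent unit exponential variables. The $n$th jump occurs at $t_n=\tau_0+\dots+\tau_{n-1}$. The free reference process has the same description, with $D_n=0$ and $z=1$ in (17). This is a time change of a random walk, of the kind familiar from self-similar processes [10].

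Equation (16) explains the factor two in (1). At fixed total energy the density of states gives the arrival configuration a weight $e^{-H(\sigma')/T_{\rm g}}$, whatever $T$ and $w$ are. A bias $e^{-\Delta H/T_{\rm g}}$ on each jump makes forward and backward jumps differ by $e^{-2\Delta H/T_{\rm g}}$, which is detailed balance at $T_{\rm g}/2$. What remains to be shown is that the dependence of the residence times on $\sigma$ does not spoil this.

We collect three estimates.

First, $\langle e^{\alpha Y}\rangle$ is finite for $-1<\alpha<\beta-1$ and strictly convex in $\alpha$. Detailed balance gives $p(-y)=e^{(\beta-2)y}p(y)$, so it equals one at $\alpha=0$ and at $\alpha=\beta-2$. Thus $\langle Y\rangle=-v<0$, and we can fix $0<\alpha<\min(1,\beta-2)$ with

$$q\equiv\langle e^{\alpha Y}\rangle<1 .$$

In this section we take $\delta$ below a constant small enough that $qe^{4\alpha\delta}$ stays bounded away from one.

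Second, let $x_i=S_i+d_i$, where the $d_i$ are deterministic and $d_{i+k}-d_i\le3\delta k$. After a first visit to a unit interval, the probability of a visit $k$ steps later is at most $e^\alpha(qe^{3\alpha\delta})^k$, by Markov's inequality. The mean number of visits is therefore bounded, and for any $\Psi\ge0$

$$\sum_i\langle\Psi(e^{x_i})\rangle\lesssim\sum_{n\in\mathbb Z}\ \sup_{n\le x\le n+1}\Psi(e^x). \tag{18}$$

For constant $d_i$ this needs no condition on $\delta$.

Third, if the chain starts from $\nu$, then for any $\delta$ and any real $\lambda$

$$\langle e^{\lambda D_n}\rangle_\nu\le\exp\big(|\lambda|\delta+n\lambda^2\delta^2/2\big). \tag{19}$$

This follows from the forward-backward decomposition of Lyons and Zheng [11]. Let $\gamma=\Pi H-H$, so that $|\gamma|\le\delta$. The sum $M=D_n-\sum_{k=0}^{n-1}\gamma(\sigma_k)$ is a martingale. By reversibility, $M^*=-D_n-\sum_{k=1}^n\gamma(\sigma_k)$ is a martingale for the time-reversed chain. Each increment lies, conditionally, in an interval of length $2\delta$. Hoeffding's lemma then bounds $\langle e^{\lambda M}\rangle$ and $\langle e^{-\lambda M^*}\rangle$ by $e^{n\lambda^2\delta^2/2}$. Since $2D_n=M-M^*+\gamma(\sigma_0)-\gamma(\sigma_n)$, the Cauchy–Schwarz inequality gives (19).

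For $|a|\le\delta$, apply (19) with $\lambda=\pm a/\delta^2$. A further use of Cauchy–Schwarz changes the initial distribution from $\nu$ to $p_0$, and yields

$$\mathbb P(|D_n|\ge n|a|)\lesssim R\,e^{-na^2/4\delta^2}. \tag{20}$$

### 6.2. Distribution of the number of jumps

We now prove (5) for the free processes, uniformly in $t$ and in the starting energy $E_0\in\mathbb R$. Let $j$ be the number of jumps up to time $t$. Let $\phi_n$ be the probability that $j=n$, conditional on the whole chain $(\sigma_k)$. Let $\psi_n(a)$ be the corresponding probability for the residence times

$$\tau_k^a=\xi_k\,e^{-E_0-S_k+ak}/c .$$

Then $\psi_n(0)$ is the distribution of $j_0$, and the left side of (5) is at most $\sum_n\langle|\phi_n-\psi_n(0)|\rangle$.

For each $n$ we first replace the sequence $D_k$ by the straight line with the same endpoint, of slope $a_n=D_n/n$ (with $a_0=0$). We then remove the slope. The two bounds to be proved are

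$$\sum_n|\phi_n-\psi_n(a_n)|\lesssim\delta\quad\text{for every chain }(\sigma_k), \tag{21}$$

$$\sum_n\langle|\psi_n(a_n)-\psi_n(0)|\rangle\lesssim R\delta . \tag{22}$$

*Proof of (21).* Fix the chain. Since $|a_n|\le\delta$, for $k\le n$ we have

$$|\ln(\tau_k^{a_n}/\tau_k)|\le2\delta(n-k)+\delta .$$

For $|\lambda|\le1$ define

$$t_n(\lambda)=\sum_{k<n}\theta_k,\qquad \theta_k=\tau_ke^{3\delta\lambda(n-k)} .$$

The $n$th jump time computed from either $\tau_k$ or $\tau_k^{a_n}$ lies between $t_n(-1)$ and $t_n(1)$. Likewise, the next jump time lies between $t_{n+1}(-1)$ and $t_{n+1}(1)$. Hence $|\phi_n-\psi_n(a_n)|\le e_n+e_{n+1}$, where $e_0=0$ and

$$e_n=\mathbb P\big(t_n(-1)\le t<t_n(1)\big)=\int_{-1}^1d\lambda\,\big\langle t_n'(\lambda)\,\delta_{\rm D}(t_n(\lambda)-t)\big\rangle . \tag{23}$$

Here $\delta_{\rm D}$ is the Dirac function.

Let $i<n$ be the index that maximizes $(n-i)^3\theta_i$, and put $l=n-i$. Then $\theta_k\le l^3\theta_i/(n-k)^3$ for all $k<n$. Summing over $k$ gives

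$$t_n(\lambda)\le2l^3\theta_i,\qquad t_n'(\lambda)\le6\delta l^3\theta_i .$$

When $t_n(\lambda)=t$ we therefore have $t/2l^3\le\theta_i\le t$, and also $\theta_{n-1}\le t$.

Given the energies, the $\theta_k$ are independent exponential variables with rates $\omega_k'/t$, where

$$\omega_k'=\omega_ke^{-3\delta\lambda(n-k)},\qquad \omega_k=t\,c\,z(\sigma_k)e^{E_k}.$$

Integrating $\theta_i\,\delta_{\rm D}(t_n(\lambda)-t)$ over the allowed range of $\theta_i$ gives at most $\omega_i'e^{-\omega_i'/2l^3}$. For $l\ge2$ the constraint on $\theta_{n-1}$ contributes a further factor of at most

$$\min(1,\omega_{n-1}')\le(\omega_{n-1}')^\alpha\le(\omega_i')^\alpha\,e^{\alpha(S_{n-1}-S_i)+4\alpha\delta l}.$$

The increment $S_{n-1}-S_i$ is independent of $\omega_i'$, and averaging its exponential gives $q^{l-1}$. Summing (23) over $n$ and over the possible values of $i$, we obtain

$$\sum_ne_n\lesssim\delta\int_{-1}^1d\lambda\sum_{l\ge1}l^3q^{l-1}e^{4\alpha\delta l}\sum_{i\ge0}\big\langle\Psi_l(\omega_ie^{-3\delta\lambda l})\big\rangle,$$

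with $\Psi_l(\omega)=(\omega+\omega^{1+\alpha})e^{-\omega/2l^3}$. The sequence $\ln\omega_i$ has the form required in (18), so the sum over $i$ is $\lesssim l^6$. The sum over $l$ then converges, which proves (21).

*Proof of (22).* Write $\langle\cdot\rangle_a$ and $\mathbb P_a$ for the process with residence times $\tau_k^a$. Its energy increments have density $p(y+a)$, and the event $j=n$ involves only the first $n$ of them. Differentiating this density gives

$$\psi_n'(a)=\langle\mathbf 1_{j=n}W_n\rangle_a,\qquad W_n=\sum_{k=1}^n(\ln p)'(Y_k).$$

The terms of $W_n$ are independent, have zero mean, and are bounded by $\beta$ because of (2). We integrate from $0$ to $a_n$, average over the chain using (20), and sum over $n$. The left side of (22) is then at most a constant times

$$R\int_{-\delta}^{\delta}da\,\big\langle|W_j|\,e^{-ja^2/4\delta^2}\big\rangle_a\le R\int_{-\delta}^{\delta}da\,\langle W_j^2\rangle_a^{1/2}\,\big\langle e^{-ja^2/2\delta^2}\big\rangle_a^{1/2}. \tag{24}$$

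The event $j\le n$ is determined by $Y_1,\dots,Y_n$ and $\xi_0,\dots,\xi_n$. So $j$ is a stopping time, and Wald's identity gives $\langle W_j^2\rangle_a\le\beta^2\langle j\rangle_a$.

It remains to show that $j$ is of order $X=\max(1,E_0+\ln ct)$. For the upper tail,

$$\mathbb P_a(j>n)\le\mathbb P(\tau_n^a\le t)\le e^{\alpha X}(qe^{\alpha\delta})^n,$$

so that $\langle j\rangle_a\lesssim X$. For the lower tail, suppose $X>1$. If $j<n$, then $\tau_k^a>t/n$ for some $k<n$. Markov's inequality for $(\tau_k^a)^{1/2}$ gives

$$\mathbb P_a(j<n)\le n^{3/2}e^{-X/2}A^n,\qquad A=\max\big(1,e^{\delta/2}\langle e^{-Y/2}\rangle\big).$$

Hence $\mathbb P_a(j<\epsilon X)\lesssim e^{-X/4}$ for a small constant $\epsilon>0$. This bound is trivial for $X=1$.

The right side of (24) is therefore at most a constant times

$$R\sqrt X\int_{-\delta}^\delta da\,\Big(e^{-\epsilon Xa^2/4\delta^2}+e^{-X/8}\Big)\lesssim R\delta .$$

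This proves (22), and with it (5) for the free processes.

### 6.3. The top of the landscape

The actual process is obtained by treating the free jumps as proposals and rejecting those with $E'\ge0$. The same holds for the reference process. Let $\mathcal A_n$ be the event that the $n$th proposal is rejected.

A rejection leaves the energy below the proposed value. Since $E_0<0$, induction shows that the $n$th proposed energy is at most $S_n+n\delta$, where $S_n$ now sums the proposed increments. In both processes, therefore,

$$\mathbb P(\mathcal A_n)\le(qe^{\alpha\delta})^n. \tag{25}$$

Take $f(\sigma)$ with $|f|\le1$. Let $u(r,x)$ be its free average after time $r$, starting from the state $x=(E,\sigma)$. Consider hybrid processes in which only the first $n$ proposals can be rejected. Consecutive hybrids differ only on $\mathcal A_n$, and by (25) they converge to the actual process. Telescoping gives

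$$\langle f\rangle=\langle u(t,x_0)\rangle+\sum_{n\ge1}\Big\langle\mathbf 1_{\mathcal A_n}\mathbf 1_{t_n\le t}\big[u(t-t_n,x_n^-)-u(t-t_n,x_n^+)\big]\Big\rangle . \tag{26}$$

Here $t_n$ is the time of the $n$th proposal, $x_n^-$ is the state before it, and $x_n^+$ is the proposed state. The reference process obeys the same identity with its own free average $\tilde u$. The first terms of the two identities differ by $\lesssim R\delta$, by Sec. 6.2. We compare the $n$th terms in two steps.

First replace the law of the first $n$ proposals by its reference version. From any state, the total proposal rates and the densities of the proposed states differ by factors $e^{O(\delta)}$. The Hellinger affinity of one proposal, including its waiting time, is thus $1-O(\delta^2)$. That of $n$ proposals is at least $1-O(n\delta^2)$. For densities $g,\tilde g$ and any event $\mathcal A$, Cauchy–Schwarz gives

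$$\int_{\mathcal A}|g-\tilde g|\le\Big[\int(\sqrt g-\sqrt{\tilde g})^2\Big]^{1/2}\Big[2\int_{\mathcal A}(g+\tilde g)\Big]^{1/2}.$$

With (25), the first replacement costs $\lesssim\delta\sqrt n\,(qe^{\alpha\delta})^{n/2}$.

Next replace $u$ by $\tilde u$. Under the reference law, conditional on all proposal times and energies, the configuration in $x_n^\pm$ has a distribution of the form $p_0\Pi^k$. Its value of $R$ exceeds that of $p_0$ by at most a bounded factor. Sec. 6.2 then bounds the cost by a constant times $R\delta\,\mathbb P(\mathcal A_n)$.

Both costs sum over $n$ to $\lesssim R\delta$. This completes the proof of Theorem 1.

## 7. Fluctuation-dissipation relations

Let $p_0$ be uniform and $H=-hm$, where the observable $m$ satisfies $Qm=\kappa m$ and has unit mean square. The zero-field correlation is $C=\langle\kappa^{j_0}\rangle$, and $\chi=\partial_h\langle m(t)\rangle$ at $h=0$.

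To first order in $h$, the field changes the rate (3) by a multiple of $m(\sigma')-m(\sigma)$. Each later jump multiplies the mean of $m$ by $\kappa$. So $\chi$ involves only the moments $\langle m^2\rangle=1$ and $\langle m(\sigma)m(\sigma')\rangle=\kappa$ for a proposed move. As noted in [6], $C$ and $\chi$ therefore depend on the observable only through $\kappa$. In particular they equal those of the Gaussian observable used there.

We may thus choose a convenient realization. Let $\sigma$ live on a ring of $n$ sites, where $n\ge4$ is the largest integer with $\cos(2\pi/n)\le\kappa$. Take $m=\sqrt2\cos(2\pi\sigma/n)$. Let $Q$ move to each neighbour with probability

$$\frac{1-\kappa}{2[1-\cos(2\pi/n)]}$$

and otherwise leave $\sigma$ unchanged. Then $Qm=\kappa m$ and $|m|\le\sqrt2$. Also $\delta\lesssim|h|/n\lesssim|h|\sqrt{1-\kappa}$.

As $h\to0$ we have $R\to1$. Dividing (5) by $h$ shows that $\chi$ is within $O(\sqrt{1-\kappa})$ of the reference susceptibility $\tilde\chi$, at all times. To find $\tilde\chi$, expand (4):

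$$\Pi(\sigma,\sigma')=Q(\sigma,\sigma')\Big[1+\tfrac12bh\big(m(\sigma')-\kappa m(\sigma)\big)\Big]+O(h^2).$$

Each step multiplies the existing mean of $m$ by $\kappa$ and adds $bh(1-\kappa^2)/2$. Summing over $j_0$ steps and averaging,

$$\tilde\chi=\frac{1+\kappa}{2}\,\frac{1-C}{T_{\rm eff}} .$$

This proves (6). The bound holds in particular in the crossover $1-\kappa\sim t_{\rm w}^{\beta-2}$ for $T>1/2$, which is inaccessible to the scaling theory of [6].

Theorem 1 applies equally at finite field. Take $N$ spins with $K$ redrawn per move, uniform $p_0$, and $m=N^{-1/2}\sum_is_i$. Let $H$ be any function of $m$ with Lipschitz constant $h$. Then $\delta\le2hK/\sqrt N$. Moreover $R^2=\langle e^{bH}\rangle\langle e^{-bH}\rangle\le4e^{4h^2}$, with averages over the uniform distribution.

For fixed $h$ and $K$, the entire distribution of the spins therefore follows the reference dynamics to within $O(N^{-1/2})$ at all times. It ends up within the same distance of the Gibbs distribution at $T_{\rm eff}$. The subsystem is thus a thermometer in the sense of [3], and its reading does not depend on its Hamiltonian.

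## 8. Strong coupling

We now drop the assumption that $\delta$ is small. In this section the constants in $\lesssim$ may depend on $\delta$, but on no other property of the subsystem.

### 8.1. Long-time distribution, $T>1/2$

Let $g_r$ be the density of the actual process at time $t_{\rm w}+r$ relative to $\mu$, so that $g_0=z\tilde g_0$. For $\lambda>0$ we have the variational formula

$$\big(g_0,(\lambda-L)^{-1}g_0\big)_\mu=\sup_f\big\{2(g_0,f)_\mu-\lambda\|f\|_\mu^2-\mathcal E(f)\big\}. \tag{27}$$

By (11) and $z\le e^\delta$, this is at most $e^\delta\big(\tilde g_0,(\lambda-\tilde L)^{-1}\tilde g_0\big)_{z\mu}$.

Split $\tilde g_0$ into its $\nu$-average over $\sigma$ and a remainder $g^\perp$. The two parts lie in orthogonal subspaces that are invariant under $\tilde L$. The first is a bounded multiple of $F_{t_{\rm w}}$. By (10) it contributes

$$\lesssim\int_0^\infty dr\,e^{-\lambda r}\mathcal N(t_{\rm w}+r/2)\lesssim\lambda^{\beta-2}.$$

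On the second subspace $\Pi$ has norm $1-\eta<1$, because it is irreducible and aperiodic. There $\tilde{\mathcal E}(f)\ge\eta\,(f,\Gamma f)_{z\mu}$, where $\Gamma(E)\ge w(0)e^E$ is the unperturbed exit rate. By the analogue of (27), the contribution of $g^\perp$ is at most $\eta^{-1}(g^\perp,g^\perp/\Gamma)_{z\mu}$. This is finite by (9) and independent of $\lambda$, so it is negligible as $\lambda\to0$.

The left side of (27) equals $\int_0^\infty dr'\,e^{-\lambda r'}\|g_{r'/2}\|^2$, and $\|g_r\|$ is nonincreasing. Setting $\lambda=1/r$ therefore gives

$$\limsup_{r\to\infty}\,r^{\beta-1}\|g_r\|^2\lesssim1 .$$

Now let $t=t_{\rm w}+r$ and $a\ge1$. We use Cauchy–Schwarz on $E>-\ln(ar)$ and (9) below this energy. The result is

$$\limsup_{t\to\infty}P_t(B)\lesssim\big[G(B)a^{\beta-1}\big]^{1/2}+1/a .$$

The choice $a=G(B)^{-1/(\beta+1)}$ gives the bound $G(B)^{1/(\beta+1)}\le G(B)^{1/3}$, as claimed in (7).

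### 8.2. Long-time distribution, $T<1/2$

We begin with the free process, started from any state, and use the notation of Sec. 6. Since $q=1-v\alpha+O(\alpha^2)$, we can now choose $\alpha$, depending on $\delta$, so that $qe^{\alpha^2\delta^2}<1$.

Suppose $j=n\ge1$. Then $\tau_{n-1}\le t$ and $\tau_0+\dots+\tau_n>t$. The second condition forces $\tau_i>t/[2(l+1)^2]$ for some $i=n-l$ with $0\le l\le n$. Given the energies and configurations, these two events are independent if $i\ne n-1$ and negatively correlated if $i=n-1$. Their joint probability is therefore at most $e^{-\omega_i/2(l+1)^2}\omega_{n-1}^\alpha$.

Define $\Xi_l(\omega)=\omega^\alpha e^{-\omega/2(l+1)^2}$. Using (17) for the ratio $\omega_{n-1}/\omega_i$, we get

$$P_t(B)\lesssim\mathbb P(\tau_0>t)+\sum_{i+l\ge1}\Big\langle\mathbf 1_B(\sigma_{i+l})\,\Xi_l(\omega_i)\,e^{\alpha(S_{i+l-1}-S_i)-\alpha(D_{i+l}-D_i)}\Big\rangle . \tag{28}$$

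Choose $i_0\ge1$ such that the distribution of $\sigma_i$ is at most $2\nu$ for all $i\ge i_0$. The first term in (28) and the terms with $i<i_0$ vanish as $t\to\infty$, by dominated convergence. Indeed $\Xi_l(\omega_i)\to0$, while $\Xi_l\lesssim(l+1)^{2\alpha}$, the function $H$ is bounded, and the factor involving $S$ has mean $\lesssim q^l$.

For $i\ge i_0$ we replace $(\sigma_i,\dots,\sigma_{i+l})$ by a stationary chain, at the cost of a factor two. We hold this chain and the increments $Y_i,\dots,Y_{i+l}$ fixed; their joint law no longer depends on $i$. Then $\omega_i$ is a constant times $e^{S_{i-1}}$, and $S_{i-1}$ is independent of the fixed variables. By (18), the sum over $i$ of the average of $\Xi_l(\omega_i)$ is $\lesssim(l+1)^{2\alpha}$.

The factor involving $S$ has mean $q^{l-1}$ for $l\ge1$, and mean $\langle e^{-\alpha Y}\rangle<\infty$ for $l=0$. Finally, Cauchy–Schwarz and (19) give

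$$\big\langle\mathbf 1_B(\sigma_l)e^{-\alpha D_l}\big\rangle_\nu\lesssim\nu(B)^{1/2}e^{\alpha^2\delta^2l}.$$

The sum over $l$ converges, so $\limsup_tP_t(B)\lesssim\nu(B)^{1/2}\lesssim G(B)^{1/2}$ for the free process.

It remains to restore the restriction $E'<0$. A rejection requires a proposed total energy $E'+H(\sigma')\ge\min H$. From a state with total energy below $\min H-a$, this ever happens with probability at most $e^{-\alpha a}$, because $e^{\alpha S_n}$ is a supermartingale. Each proposal leads to such a state with a probability that is bounded below, so the actual process reaches one in finite time. Applying the free bound from that time on, and letting $a\to\infty$, completes the proof of Theorem 2.

As an example, take a two-dimensional Ising ferromagnet with critical temperature $T_{\rm c}$. At long times it is ordered if $\max(T,1/2)<T_{\rm c}$ and disordered if $\max(T,1/2)>T_{\rm c}$. If $T_{\rm c}<1/2$, it does not order however cold the bath is.

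### 8.3. Strong fields

We now prove Theorem 3. By (9), $\mathbb P(E(t_{\rm w})<-\ln t_{\rm w}-a)\le2e^{-a}$. By (10) and Cauchy–Schwarz, $\mathbb P(E(t_{\rm w})>-\ln t_{\rm w}+a)\lesssim e^{-(\beta-1)a/2}$. Thus $E_0=-\ln t_{\rm w}+O(1)$ in probability.

Also $|D_n|\le2hN$, and $\sup_nS_n$ is finite with a distribution independent of $N$. Since $\ln t_{\rm w}\ge3hN$, with probability tending to one no proposal is rejected. We may therefore use the free process.

Let $y_n$ be the magnetization per spin after $n$ jumps. From (4) with $b=2$, its conditional mean increment is $V(y_n)/N$, where

$$V(y)=\frac{2(\sinh2h-y\cosh2h)}{1+\cosh2h-y\sinh2h}.$$

The remainder is a martingale with increments $O(1/N)$. Doob's and Gronwall's inequalities then give the usual fluid limit [12]. Uniformly on bounded ranges of $x=n/N$, $y_n$ converges in probability to the solution of $dy/dx=V(y)$ with $y(0)=0$. Integrating,

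$$x(y)=\frac{\tanh2h}{2}\,y-\frac{\cosh^2h}{\cosh^22h}\,\ln\Big(1-\frac y{\tanh2h}\Big). \tag{29}$$

On the same ranges of $n$, the quantities $S_n+vn$, $D_n+hNy_n$ and $\ln\xi_n$ are uniformly $o(N)$ in probability. So (17) gives

$$\frac1N\ln\frac{\tau_n}{t_{\rm w}}=\Phi\big(y(n/N)\big)+o(1),\qquad \Phi(y)=v\,x(y)-hy . \tag{30}$$

To this accuracy a sum of $O(N)$ residence times equals its largest term. Hence $N^{-1}\ln(t_n/t_{\rm w})$ converges to the running maximum of $\Phi$.

The function $\Phi$ is strictly convex, vanishes at $y=0$ and diverges as $y\to\tanh2h$. It therefore crosses each level $\Lambda>0$ exactly once, and does so with positive slope. The magnetization at time $t$ converges to this crossing point.

At zero field the same argument gives $j_0/N\to\Lambda/v$, so that $C=\langle(1-1/N)^{j_0}\rangle\to e^{-\Lambda/v}$. The equation $\Phi(y)=\Lambda$ is then (8). Finally,

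$$\Phi'(0)=\frac{v}{2\tanh h}-h,$$

so $\Phi$ has a positive zero $y_*$ exactly when $2h\tanh h>v$. This proves Theorem 3.

For small $h$, equation (8) reduces to the straight line $y=2h(1-C)$. Above the threshold, the spins initially release more energy per jump than the amount $v$ by which the total energy falls. The excess drives the system up the landscape, to trap energies $E_0-N\Phi(y)$, where it moves much faster. The magnetization reaches $y_*$ before the zero-field correlation has decayed at all, and ordinary aging resumes only then. The threshold field vanishes as $T\to1/2$.

## 9. Conclusion

We have shown that an aging Barrat–Mézard system acts on slow degrees of freedom as a heat bath at temperature $\max(T,T_{\rm g}/2)$. At weak coupling, the subsystem follows an equilibrium chain run for the unperturbed number of jumps, with an error that is uniform in time. This justifies the jump-counting picture of [5]. It extends the FD relation of [6] to nonlinear response, to all ages and to every order of limits, without a scaling assumption.

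The two temperature ranges have different mechanisms. Above $T_{\rm g}/2$ the sequence of visited traps is recurrent, and detailed balance imposes the bath temperature. Below $T_{\rm g}/2$ it is transient, and the density of states biases each jump by $e^{-\Delta H/T_{\rm g}}$, which amounts to detailed balance at $T_{\rm g}/2$. At strong coupling the same temperature governs the long-time thermodynamics of any local Hamiltonian, while the kinetics can show avalanches that linear response does not detect.

Some questions remain. Our estimates exclude the point $T=T_{\rm g}/2$ and are not uniform near it. We do not claim that the exponents in (6) and (7) are optimal. Theorem 2 takes the long-time limit before that of a large subsystem, and the strong-field kinetics has been solved only below $T_{\rm g}/2$. Finally, as in [6], trap energies are redrawn at every jump; extending the results to a quenched landscape such as that of number partitioning would require control of returns to earlier states.

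## References

[1] J.-P. Bouchaud, J. Physique I **2**, 1705 (1992).

[2] A. Barrat and M. Mézard, J. Physique I **5**, 941 (1995).

[3] L. F. Cugliandolo, J. Kurchan and L. Peliti, Phys. Rev. E **55**, 3898 (1997).

[4] P. Sollich, *Fluctuation-dissipation relations in trap models*, arXiv:cond-mat/0303637.

[5] I. Junier and E. Bertin, *Dynamic phase diagram of the number partitioning problem*, arXiv:cond-mat/0408484.

[6] P. Sollich, *Trap models with slowly decorrelating observables*, arXiv:cond-mat/0601007.

[7] E. M. Bertin, *Crossover from entropic to thermal dynamics in glassy models*, arXiv:cond-mat/0305538.

[8] I. Junier and J. Kurchan, J. Phys. A **37**, 3945 (2004).

[9] J. Nash, Amer. J. Math. **80**, 931 (1958).

[10] J. Lamperti, Z. Wahrscheinlichkeitstheorie verw. Geb. **22**, 205 (1972).

[11] T. J. Lyons and W. Zheng, Astérisque **157–158**, 249 (1988).

[12] T. G. Kurtz, J. Appl. Probab. **7**, 49 (1970).
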